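\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}

\title{Finite vector bundles on compact complex manifolds\\ and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A holomorphic vector bundle $E$ is finite if there is an isomorphism $\phi:f(E)\to g(E)$, where $f\neq g$ are polynomials with nonnegative integer coefficients. On a compact complex manifold, these are known to be the bundles that carry a flat holomorphic connection with finite monodromy. We give a short proof that needs only linear algebra, the implicit function theorem and the maximum principle. The connection is the Chern connection of the Hermitian structure that minimizes $|\phi|^2+|\phi^{-1}|^2$ on every fiber.
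\end{abstract}

\section{Introduction}

Let $X$ be a compact connected complex manifold and $E$ a holomorphic vector bundle on it. A polynomial $f(s)=\sum_i a_is^i$ with nonnegative integer coefficients can be evaluated at $E$ by setting
\[
f(E)=\bigoplus_i (E^{\otimes i})^{\oplus a_i},\qquad E^{\otimes 0}=\mathcal O_X .
\]
One says that $E$ is \emph{finite} when $f(E)$ and $g(E)$ are holomorphically isomorphic for two such polynomials $f\neq g$.

The notion goes back to Weil \cite{We}, who saw that finite monodromy leads to a relation of this kind. Nori established the converse for projective varieties \cite{No1}, \cite{No2}, and Biswas, Holla and Schumacher did so for compact K\"ahler manifolds \cite{BHS}. Biswas and Pingali \cite{BP} then treated the manifolds having a Gauduchon astheno-K\"ahler metric, that is, a Hermitian metric $\omega$ with $\partial\overline\partial\omega^{n-1}=0$ and $\partial\overline\partial\omega^{n-2}=0$, where $n=\dim X$. Biswas later removed this hypothesis \cite{Bi}.

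We give a new proof of \cite[Theorem 1.1]{BP}, in the more general form obtained in \cite{Bi}.

\begin{theorem}\label{main}
For a holomorphic vector bundle $E$ on a compact connected complex manifold $X$, the following are equivalent:
\begin{enumerate}
\item[\rm (1)] $E$ is finite;
\item[\rm (2)] $E$ has a flat connection with finite monodromy group that is compatible with the holomorphic structure;
\item[\rm (3)] $E$ becomes holomorphically trivial on a connected finite \'etale Galois covering of $X$;
\item[\rm (4)] $E$ is associated to a representation of a finite quotient of $\pi_1(X)$.
\end{enumerate}
\end{theorem}

The proofs in \cite{BP} and \cite{Bi} depend on the existence of Hermite--Einstein metrics on stable bundles, together with the Krull--Schmidt theorem and Jordan--H\"older filtrations. Biswas and O'Sullivan \cite{BO} use the theory of rigid tensor categories instead; their result also covers equivariant bundles and nonreduced spaces, which are not considered here.

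The work closest to ours is that of Borne and Vistoli \cite[Section 7]{BV}, where the idea of working with a single isomorphism $f(E)\to g(E)$ already appears. They prove that $\mathrm{GL}_r$ acts with finite stabilizers on the affine scheme of isomorphisms $f(V)\to g(V)$, where $\dim V=r$. They deduce that the orbits are closed, take the geometric quotient supplied by invariant theory, and observe that the resulting map from $X$ to this quotient is constant. Their setting is algebraic, but the argument can be adapted to complex manifolds.

The proof below needs neither algebraic groups and invariant theory nor the tools of \cite{BP}, \cite{Bi} and \cite{BO}. It obtains the flat Hermitian structure directly, by minimizing a convex function on each fiber. Minimizing a norm in this way is the idea of Kempf and Ness \cite{KN}. That the minimum is plurisubharmonic is in the spirit of the minimum principle of Kiselman and Loeb \cite{Ki}, \cite{Lo} (see also \cite{He}), and we exploit it by Bochner's method. Deducing the finiteness of a group from that of its set of traces goes back to Burnside. None of the results of these authors is assumed.

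\section{Minimizing the norm of an isomorphism}

Fix polynomials $f\neq g$ as above. Let $V$ be a nonzero finite dimensional complex vector space, and define $f(V)$ in the same way as $f(E)$. A basis of $V$ induces a basis of $f(V)$, made of tensor products of basis vectors. A Hermitian inner product on $V$ induces one on $f(V)$, such that orthonormal bases induce orthonormal bases. An endomorphism $T$ of $V$ induces the endomorphism $T_f=\bigoplus_i(T^{\otimes i})^{\oplus a_i}$ of $f(V)$, and
\begin{equation}\label{trace}
\tr T_f=f(\tr T).
\end{equation}

Let $\phi:f(V)\to g(V)$ be a linear isomorphism, with inverse $\psi$. On the open cone of Hermitian inner products $h$ on $V$, consider the smooth function
\[
N_\phi(h)=|\phi|_h^2+|\psi|_h^2 .
\]
All norms of linear maps are Hilbert--Schmidt norms.

\begin{lemma}\label{min}
The function $N_\phi$ has exactly one critical point. It is a minimum, and the Hessian there is positive definite.
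\end{lemma}

\begin{proof}
Take an inner product $h$ and an $h$-self-adjoint endomorphism $A\neq0$ of $V$. Put
\[
h_t=h(e^{tA}\,\cdot\,,\,\cdot\,),\qquad \tau(t)=\tr e^{tA}\qquad (t\in\mathbb R).
\]
Choose an $h$-orthonormal basis of eigenvectors of $A$. The induced bases of $f(V)$ and $g(V)$ are orthogonal for every $h_t$, and their vectors have squared lengths of the form $e^{t\mu_k}$ and $e^{t\nu_j}$ respectively. By \eqref{trace},
\[
\sum_k e^{t\mu_k}=f(\tau(t)),\qquad \sum_j e^{t\nu_j}=g(\tau(t)).
\]
In terms of the matrices of $\phi$ and $\psi$ in these bases,
\begin{equation}\label{exp}
N_\phi(h_t)=\sum_{j,k}|\phi_{jk}|^2e^{t(\nu_j-\mu_k)}+\sum_{j,k}|\psi_{kj}|^2e^{t(\mu_k-\nu_j)} .
\end{equation}

We claim that some term of \eqref{exp} has the form $ce^{t\lambda}$ with $c>0$ and $\lambda>0$. Suppose not. Since the matrix $(\phi_{jk})$ has nonzero determinant, there is a permutation $\sigma$ with $\phi_{\sigma(k)k}\neq0$ for all $k$. Then $\nu_{\sigma(k)}\le\mu_k$ for all $k$, so $g(\tau(t))\le f(\tau(t))$ for $t\ge0$. The same argument for $\psi$ gives the opposite inequality. Thus $\tau(t)$ is a root of the nonzero polynomial $f-g$ for every $t\ge0$. But $\tau$ takes infinitely many values on $[0,\infty)$, because $\tau''(t)=\tr(A^2e^{tA})>0$. This proves the claim, and it follows that
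\begin{equation}\label{convex}
\frac{d^2}{dt^2}N_\phi(h_t)>0\quad\text{for all }t,\qquad \lim_{t\to+\infty}N_\phi(h_t)=+\infty .
\end{equation}

Any two distinct inner products lie on a curve of the form $h_t$. So by \eqref{convex} there is at most one critical point, and the Hessian at a critical point is positive definite.

For existence, fix $h$. For $t>0$, let $K_t$ be the compact set of self-adjoint $A$ with $|A|=1$ and $N_\phi(h(e^{tA}\cdot,\cdot))\le N_\phi(h)$. By \eqref{convex}, these sets decrease as $t$ grows and have empty intersection. Hence there is an $R$ such that $K_t$ is empty for $t\ge R$. This means that $N_\phi>N_\phi(h)$ outside the compact set $\{h(e^B\cdot,\cdot): B=B^*,\ |B|\le R\}$. Therefore $N_\phi$ attains a minimum.
\end{proof}

\section{A Hermitian structure on finite vector bundles}

Recall that the Chern connection of a Hermitian holomorphic vector bundle is the unitary connection $\nabla$ with $\nabla^{0,1}=\overline\partial$. In a holomorphic frame in which the inner product is $(a,b)\mapsto b^*Ha$, it equals $d+H^{-1}\partial H$. The connections it induces on tensor bundles are also written $\nabla$.

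\begin{theorem}\label{parallel}
Let $E$ be a holomorphic vector bundle of positive rank on $X$, and let $\phi:f(E)\to g(E)$ be a holomorphic isomorphism, with $f\ne g$. For $x\in X$, let $h_x$ be the inner product on $E_x$ that minimizes $N_{\phi_x}$. Then $h$ is a smooth Hermitian structure, and its Chern connection satisfies $\nabla\phi=0$.
\end{theorem}

\begin{proof}
Choose local holomorphic coordinates $z$ and a local holomorphic frame of $E$. Then $\phi$ and $\psi=\phi^{-1}$ become matrices of holomorphic functions, inner products become positive definite matrices $H$, and
\[
F(z,H)=N_{\phi(z)}(H)
\]
is a smooth function. By Lemma \ref{min}, the matrix $H(z)$ of $h$ is the only solution of the equation $\partial F/\partial H=0$, and $\partial^2F/\partial H^2$ is invertible there. The implicit function theorem shows that $h$ is smooth.

We now compute the Levi form of the smooth function
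\[
u=|\phi|_h^2+|\psi|_h^2:X\longrightarrow\mathbb R
\]
at a point $x$. Center the coordinates at $x$ and take the frame to be orthonormal at $x$. Then $H(z)=I+L(z)+L(z)^*+O(|z|^2)$, with $L$ complex linear in $z$. After changing the frame by the holomorphic matrix $I-L(z)$, we have
\[
H(z)=I+O(|z|^2).
\]
In this frame $\nabla=d$ at $x$. The derivative $\partial F/\partial H$ vanishes at $(0,I)$, so it is $O(|z|)$ along the segment from $(z,I)$ to $(z,H(z))$. This segment has length $O(|z|^2)$. Hence
\[
u(z)=F(z,H(z))=F(z,I)+O(|z|^3)=\sum_{j,k}\bigl(|\phi_{jk}(z)|^2+|\psi_{kj}(z)|^2\bigr)+O(|z|^3).
\]
The functions $\phi_{jk}$ and $\psi_{kj}$ are holomorphic, so for every $v\in T_x^{1,0}X$ we get
\begin{equation}\label{levi}
\partial\overline\partial u\,(v,\overline v)=\sum_{j,k}\bigl(|d\phi_{jk}(v)|^2+|d\psi_{kj}(v)|^2\bigr)=|\nabla_v\phi|^2+|\nabla_v\psi|^2 .
\end{equation}

Thus $u$ is plurisubharmonic. As $X$ is compact and connected, $u$ is constant by the maximum principle. Now \eqref{levi} gives $\nabla^{1,0}\phi=0$, while $\nabla^{0,1}\phi=\overline\partial\phi=0$.
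\end{proof}

\section{Proof of Theorem \ref{main}}

We may assume that the rank $r$ of $E$ is positive.

\medskip\noindent
$(4)\Rightarrow(1)$. Let $E$ be associated to a representation $W$ of a finite quotient of $\pi_1(X)$, with character $\chi$. The finitely many values of $\chi$ are algebraic numbers, so they are all roots of one nonzero polynomial with integer coefficients. Write it as $f-g$, where $f$ and $g$ have nonnegative integer coefficients. By \eqref{trace}, the representations $f(W)$ and $g(W)$ have the same character. They are therefore isomorphic, and so are the associated bundles $f(E)$ and $g(E)$.

\medskip\noindent
$(1)\Rightarrow(2)$. Choose an isomorphism $\phi:f(E)\to g(E)$ with $f\neq g$, and let $\nabla$ be the Chern connection in Theorem \ref{parallel}. Fix $x\in X$, and let $\Gamma\subset\mathrm U(E_x,h_x)$ be the group of parallel transports along piecewise smooth loops based at $x$.

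Since $\nabla\phi=0$, every $T\in\Gamma$ satisfies $\phi_xT_f=T_g\phi_x$. By \eqref{trace}, $\tr T$ is then a root of $f-g$. Consequently, the squared distance
\[
|S-T|^2=2r-2\operatorname{Re}\tr(S^{-1}T),\qquad S,T\in\Gamma,
\]
takes only finitely many values. In particular, the distances between distinct elements of $\Gamma$ have a positive lower bound. The unitary group is compact, so $\Gamma$ is finite.

Parallel transport varies continuously along a smooth homotopy of loops. As its values lie in the finite set $\Gamma$, it depends only on the homotopy class of the loop. In other words, $\nabla$ is flat, and its monodromy group is the finite group $\Gamma$.

\medskip\noindent
$(2)\Rightarrow(3)$. On the finite Galois covering defined by the kernel of the monodromy, the pullback of $E$ has a parallel frame. This frame is holomorphic because $\nabla^{0,1}=\overline\partial$.

\medskip\noindent
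$(3)\Rightarrow(4)$. Let $q:Y\to X$ be such a covering. Its Galois group $G$ is a finite quotient of $\pi_1(X)$ and acts on $W=H^0(Y,q^*E)$. Since $q^*E$ is trivial and $Y$ is compact and connected, the evaluation map $Y\times W\to q^*E$ is a $G$-equivariant isomorphism. Hence $E\cong(Y\times W)/G$. \qed

\end{document}
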